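\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage[small]{caption}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\blk}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newcommand{\dom}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}

\begin{document}

\title[A short proof for Labb\'e's 19 Wang tiles]
{A short proof that Labb\'e's 19 Wang tiles are self-similar, aperiodic and minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

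\begin{abstract}
We prove, without a computer, Labb\'e's theorem that the Wang shift $\Omega_\U$
of his set $\U$ of 19 tiles is self-similar, aperiodic and minimal. Three local
rules suffice to desubstitute a tiling in one step, with no auxiliary tile set.
Minimality is obtained without listing any $2\times2$ patterns. We show instead
that a supertile of level three determines the tiles along its top and right
sides. This yields three decompositions of each tiling into supertiles, and a
small pattern cannot be cut by all three.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Wang tile} is a unit square carrying a color on each side. We write it
as the word formed by its right, top, left and bottom colors, in this order. An
array of tiles is \emph{valid} if neighbors agree on their common side, and a
\emph{tiling} is a valid array indexed by $\Z^2$. This note is about the set
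$\U$ of 19 tiles in Table~\ref{tab:U}, introduced by Labb\'e \cite{Lab19}, and
the set $\Omega_\U$ of its tilings. We refer to each tile by its index.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{rcc|rcc|rcc}
$t$ & colors & $\omega(t)$ & $t$ & colors & $\omega(t)$ & $t$ & colors & $\omega(t)$\\
\hline
0 & $FOJO$ & $\blk{17}$    & 8  & $BOIO$ & $\dom{6}{14}$ & 12 & $EPGP$ & $\blk{7&1\\15&11}$\\
1 & $FOHL$ & $\blk{16}$    & 9  & $GLEO$ & $\dom{3}{17}$ & 13 & $EPIP$ & $\blk{6&1\\14&11}$\\
2 & $JMFP$ & $\blk{15&11}$ & 10 & $GLCL$ & $\dom{3}{16}$ & 14 & $IPGK$ & $\blk{7&1\\13&9}$\\
3 & $DMFK$ & $\blk{13&9}$  & 11 & $ALIO$ & $\dom{2}{14}$ & 15 & $IPIK$ & $\blk{6&1\\12&9}$\\
4 & $HPJP$ & $\blk{17&8}$  &    &        &               & 16 & $IKBM$ & $\blk{5&1\\18&10}$\\
5 & $HPHN$ & $\blk{16&8}$  &    &        &               & 17 & $IKAK$ & $\blk{4&1\\13&9}$\\
6 & $HKFP$ & $\blk{15&8}$  &    &        &               & 18 & $CNIP$ & $\blk{2&0\\14&8}$\\
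7 & $HKDP$ & $\blk{14&8}$  &    &        &               &    &        &
\end{tabular}
\caption{The tiles of $\U$, with colors in the order right, top, left, bottom,
and the morphism $\omega$. Both are taken from \cite{Lab19}.}
\label{tab:U}
\end{table}

Our purpose is to give a simpler proof of the main result of \cite{Lab19}.

\begin{theorem}[Labb\'e]\label{thm:main}
The Wang shift $\Omega_\U$ is self-similar, aperiodic and minimal.
\end{theorem}

The original proof desubstitutes twice, through auxiliary sets of 21 and 19
tiles, using computed lists of 35 and 30 dominoes. For minimality, a computer
finds the 50 patterns of shape $2\times2$ that can occur and checks that
$\omega$ generates them all. Labb\'e and Lep\v{s}ov\'a \cite{LL21} later merged
some colors to obtain 16 tiles with a conjugate Wang shift. The treatment of
these tiles in \cite{LL21,Lab20} also desubstitutes by computer. Recently, Kari,
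Labb\'e and Mostert \cite[Theorem 5.8]{KLM26} showed by a density argument that
$\U$ has no periodic tiling. That argument does not address self-similarity or
minimality.

The proof below uses no computer and no result from these papers. Each finite
check consists in reading Table~\ref{tab:U}. For self-similarity we follow the
classical composition method \cite[Chapter 10]{GS87}. We cut a tiling along rows
and columns of a given type, as Labb\'e does with markers in \cite{Lab19} and,
by hand, with return blocks for the metallic mean tiles in \cite{Lab23}. The
simplification is that three local rules (Lemma~\ref{lem:rules}) identify the
blocks directly.

The main change concerns minimality. The criteria of \cite{Lab19,Lab20,Lab23}
require knowing that certain small patterns are generated by the substitution.
We replace them by Proposition~\ref{prop:criterion}, which only asks that a
supertile determine what lies just above it and just to its right. This
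hypothesis is a weak form of Kellendonk's notion of forcing the border
\cite{Kel95}. It provides a planar analogue of the conjugate morphisms
$a\mapsto ab,\ b\mapsto a$ and $a\mapsto ba,\ b\mapsto a$. We combine it with the
familiar fact that three diagonally shifted grids cannot all cut a small set,
used for instance by Chan \cite{Cha98} in computational geometry.

Section~\ref{sec:prelim} fixes the vocabulary and Section~\ref{sec:criterion}
contains the criterion for minimality. We desubstitute $\Omega_\U$ in
Section~\ref{sec:desub} and complete the proof of Theorem~\ref{thm:main} in
Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Subshifts}
Let $\A$ be a finite alphabet. A \emph{word} is a finite rectangular array of
letters. Its \emph{shape} is its width times its height. A \emph{configuration}
is an element of $\A^{\Z^2}$, and $\Z^2$ acts on configurations by
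$(\sigma^{\mathbf{k}}x)_\bm=x_{\bm+\mathbf{k}}$. A \emph{subshift} is a closed
invariant set $X$ of configurations. It is \emph{aperiodic} if it is nonempty
and none of its elements is fixed by a nonzero shift. It is \emph{minimal} if it
has no nonempty proper subshift, which is the case when the same words occur in
all of its elements.

\subsection{Morphisms and self-similarity}
Let $\omega$ assign a nonempty word to each letter, and let $x$ be a word or a
configuration. Suppose that letters in the same column of $x$ have images of the
same width, and that letters in the same row have images of the same height.
Then $\omega(x)$ is \emph{defined} by juxtaposing these images, with the lower
left corner of $\omega(x_\zero)$ at the origin. We call $\omega$ a
\emph{morphism} of $X$ if $\omega(x)$ is defined and belongs to $X$ for all
$x\in X$. Morphisms can be composed, and they send shifts of $x$ to shifts of
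$\omega(x)$.

We write $\overline{\omega(X)}^\sigma$ for the set of all shifts of elements of
$\omega(X)$. A morphism is \emph{expansive} if both sides of $\omega^n(a)$ tend
to infinity for each letter $a$. As in \cite{Lab19}, a subshift $X$ is
\emph{self-similar} if $X=\overline{\omega(X)}^\sigma$ for some expansive
morphism $\omega$.

\section{A sufficient condition for minimality}\label{sec:criterion}

\begin{proposition}\label{prop:criterion}
Let $\tau$ be a morphism of a nonempty subshift $X$ with
$X=\overline{\tau(X)}^\sigma$, such that every $\tau(a)$ has width and height at
least $2$. Assume that
\begin{enumerate}[\rm (i)]
\item every letter occurs in every $x\in X$;
\item for $x\in X$, if $R$ is the rectangle occupied by $\tau(x_\zero)$ in
$\tau(x)$, then the restriction of $\tau(x)$ to $R+(1,1)$ depends only on the
letter $x_\zero$.
\end{enumerate}
Then $X$ is minimal.
\end{proposition}

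\begin{proof}
Denote by $\tau'(x_\zero)$ the word in (ii). It has the same shape as
$\tau(x_\zero)$. Applying (ii) to all shifts of $x$ gives
$\tau'(x)=\sigma^{(1,1)}\tau(x)$, so $\tau'$ is a morphism of $X$. Put
\[
\rho_0=\tau\circ\tau,\qquad \rho_1=\tau'\circ\tau,\qquad \rho_2=\tau\circ\tau'.
\]
For $x\in X$, each $\rho_i(x)$ is a shift of $\tau^2(x)$. We thus get three
grids, the $i$-th of which cuts $\tau^2(x)$ into the words $\rho_i(x_\bm)$.

No line belongs to two of these grids. Indeed, let the left and right sides of
$\rho_0(x_\bm)$ have abscissas $p$ and $q$. The left side of $\rho_1(x_\bm)$ is
at $p+1$. That of $\rho_2(x_\bm)$ is at $p+w$, where $w$ is the width of the
image under $\tau$ of the first column of $\tau(x_\bm)$. Since all images have
width at least $2$, we have $p<p+1<p+w<q$. Horizontal lines are treated in the
same way.

Now consider a $2\times2$ word occurring in $\tau^2(x)$. Its vertical midline
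belongs to at most one grid, and so does its horizontal midline. Some grid
therefore leaves it uncut, so it occurs in $\rho_i(a)$ for some $i$ and some
letter $a$.

Let $y,y'\in X$, let $u$ be a word occurring in $y$, and choose $n$ such that
both sides of $u$ are at most $2^n$. The configuration $y$ is a shift of
$\tau^n(\tau^2(x))$ for some $x\in X$. Images of letters under $\tau^n$ have
sides at least $2^n$, so $u$ occurs in $\tau^n(v)$ for a $2\times2$ word $v$
occurring in $\tau^2(x)$. Hence $u$ occurs in some $\tau^n(\rho_i(a))$. Likewise
$y'$ is a shift of $\tau^n(\tau^2(x'))$, and thus of $\tau^n(\rho_i(x'))$, for
some $x'\in X$. By (i), $x'$ contains $a$. Therefore $u$ occurs in $y'$.
\end{proof}

\section{Desubstitution of $\Omega_\U$}\label{sec:desub}

For convenience, Table~\ref{tab:colors} sorts the tiles by color. We say that a
tile is \emph{followed} by its right neighbor and \emph{preceded} by its left
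neighbor. Horizontal sides are read from left to right and vertical sides from
bottom to top.

\begin{table}[h]
\centering\small
\begin{tabular}[t]{c|l|l}
 & right color of & left color of\\ \hline
$A$ & 11 & 17\\
$B$ & 8 & 16\\
$C$ & 18 & 10\\
$D$ & 3 & 7\\
$E$ & 12, 13 & 9\\
$F$ & 0, 1 & 2, 3, 6\\
$G$ & 9, 10 & 12, 14\\
$H$ & 4, 5, 6, 7 & 1, 5\\
$I$ & 14, 15, 16, 17 & 8, 11, 13, 15, 18\\
$J$ & 2 & 0, 4
\end{tabular}
\quad
\begin{tabular}[t]{c|l|l}
 & top color of & bottom color of\\ \hline
$K$ & 6, 7, 16, 17 & 3, 14, 15, 17\\
$L$ & 9, 10, 11 & 1, 10\\
$M$ & 2, 3 & 16\\
$N$ & 18 & 5\\
$O$ & 0, 1, 8 & 0, 8, 9, 11\\
$P$ & 4, 5, 12, 13, 14, 15 & 2, 4, 6, 7, 12, 13, 18
\end{tabular}
\caption{The tiles of $\U$ sorted by color.}
\label{tab:colors}
\end{table}

Call the tiles $0,\dots,7$ \emph{short} and the others \emph{tall}. The colors
$D,F,H,J$ appear only on short tiles and $A,B,C,E,G,I$ only on tall ones. So each
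row of a tiling is entirely short or entirely tall. Call the tiles
$0,1,8,9,10,11$ \emph{narrow} and the others \emph{wide}. The colors $L,O$
appear only on narrow tiles and $K,M,N,P$ only on wide ones. So each column is
entirely narrow or entirely wide.

The word $\omega(t)$ has width $2$ if $t$ is wide and $1$ otherwise. It has
height $2$ if $t$ is tall and $1$ otherwise. Its first column is wide and its
first (bottom) row is tall. Its second column, if any, is narrow, and its second
row, if any, is short.

\begin{lemma}\label{lem:valid}
Let $x$ be a word or a configuration over $\U$. Then $x$ is valid if and only if
$\omega(x)$ is defined and valid.
\end{lemma}

\begin{proof}
Table~\ref{tab:U} shows that each $\omega(t)$ is valid, and that its four sides
are obtained from the four colors of $t$ by the following injective map, also
found in \cite{Lab19}:
\[
\setlength{\arraycolsep}{4pt}
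\begin{array}{cccccccccc|cccccc}
A&B&C&D&E&F&G&H&I&J&K&L&M&N&O&P\\ \hline
IJ&IH&BF&G&AF&I&ID&B&GF&A&PO&M&PL&MO&K&KO
\end{array}
\]
Hence two tiles match along a side exactly when their images do.
\end{proof}

\begin{lemma}\label{lem:rules}
Every tiling obeys the following rules.
\begin{enumerate}[\rm (a)]
\item No two narrow columns and no two short rows are adjacent.
\item The bottom side of a tall row contains none of $KL$, $LPL$, $POM$.
\item Tile $15$ is never followed by $18$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Narrow tiles have right colors $A,B,F,G$ and left colors $C,E,H,I,J$. This
settles the case of columns. Suppose that a short row lies on another short row.
No short tile has top color $L$ or $N$, so the upper row avoids $1$ and $5$. It
then avoids $4,5,6,7$, which are followed by $1$ or $5$, and also $3$, which is
followed by $7$. So it alternates $0$ and $2$, and its bottom side contains
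$OP$. But in the lower row a tile with top color $O$ is $0$ or $1$, and the next
tile is $2$, $3$ or $6$, with top color $M$ or $K$. This is a contradiction.

(b) The only tall tile with bottom color $L$ is $10$, which is preceded by $18$.
The only one with bottom color $M$ is $16$, which is preceded by $8$. Both $18$
and $8$ are preceded by one of $14,\dots,17$, whose bottom color is $K$ or $M$.
So each $L$ is the last letter of $KPL$ or $MPL$, and each $M$ is the last letter
of $KOM$ or $MOM$.

(c) Otherwise a row contains $15\ 18\ 10$. The tile under $10$ has top color
$L$, so the row below is tall. The tile under $15$ is then $16$ or $17$, and it
is preceded by a narrow tile. But $15$ is preceded by a wide tile, which lies in
the same column. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:desub}
Every tiling is a shift of $\omega(x)$ for some tiling $x$.
\end{proposition}

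\begin{proof}
Cut the tiling along the left side of each wide column and along the bottom side
of each tall row. By rule (a), this gives a grid of \emph{blocks} with sides $1$
or $2$. The lower left tile of a block is one of $12,\dots,18$. The column to the
right of a block is wide. The row above a block is tall, so rule (b) applies
along its top. We show that each block is one of the words $\omega(t)$. The
configuration $x$ of these letters $t$ is then valid by Lemma~\ref{lem:valid}.

\smallskip
\emph{The first column of a block of height $2$.}
This is a domino $\dom{s}{t}$ of wide tiles, with $s$ short and $t$ tall. If
their common color is not $P$, it is $\dom{3}{16}$, $\dom{3}{17}$ or
$\dom{5}{18}$. If it is $P$, then $s\in\{2,4,6,7\}$ and $t\in\{12,13,14,15\}$.
The tiles $2,6,12,14$ are preceded by narrow tiles and $4,7,13,15$ by wide ones,
so $s$ and $t$ belong to the same one of these two groups. The domino
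$\dom{2}{12}$ is impossible, since it would be followed by $\dom{0}{9}$ or
$\dom{4}{9}$, neither of which is valid. The domino $\dom{4}{15}$ cannot be
followed by $\dom{5}{18}$, by rule (c). It would therefore continue as
$\blk{4&1&3\\15&11&17}$, whose top side $POM$ violates rule (b). Nine dominoes
remain. Here they are, under the colors of their right sides:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
ID & IJ & IH & EH & CH\\ \hline
\dom{3}{16},\ \dom{3}{17} & \dom{2}{14} & \dom{6}{14},\ \dom{7}{15} &
\dom{6}{12},\ \dom{4}{13},\ \dom{7}{13} & \dom{5}{18}
\end{array}
\]

\emph{Blocks of shape $2\times2$.}
The second column is $\dom{0}{8}$, $\dom{1}{11}$, $\dom{1}{9}$ or $\dom{1}{10}$,
with left side $IJ$, $IH$, $EH$ or $CH$ respectively. This gives seven blocks,
namely $\omega(12),\dots,\omega(18)$.

\smallskip
\emph{Blocks of width $1$.}
The bottom tile is followed by a wide tile, so it is one of $14,\dots,17$ and its
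bottom color is $K$ or $M$. If the height is $1$, this applies also to the block
above. The top color is then $K$ or $M$, and the block is $17=\omega(0)$ or
$16=\omega(1)$. If the height is $2$, five of the nine dominoes qualify. One of
them, $\dom{7}{15}$, would be followed by $\dom{5}{18}$, contrary to rule (c).
The other four are $\omega(8),\dots,\omega(11)$.

\smallskip
\emph{Blocks of shape $2\times1$.}
The candidates are $(12\ 9)$, $(13\ 9)$, $(18\ 10)$, and $(t\ 8)$, $(t\ 11)$ for
$14\le t\le17$. No tall tile fits on top of $18$. The words $(16\ 11)$ and
$(17\ 11)$ have top side $KL$. The words $(12\ 9)$ and $(14\ 11)$ are preceded by
$9$ or $10$, which produces $LPL$ on top. By rule (b), only six candidates
remain, namely $\omega(2),\dots,\omega(7)$.
\end{proof}

The decomposition is unique, that is, $\omega$ is recognizable. Indeed, the 19
words $\omega(t)$ are distinct, and in any $\omega(x)$ they begin exactly at the
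wide columns and tall rows.

\section{Self-similarity, aperiodicity and minimality of $\Omega_\U$}\label{sec:proof}

\begin{corollary}\label{cor:selfsimilar}
The subshift $\Omega_\U$ is nonempty and self-similar, with
$\Omega_\U=\overline{\omega(\Omega_\U)}^\sigma$.
\end{corollary}

\begin{proof}
The equality follows from Lemma~\ref{lem:valid} and
Proposition~\ref{prop:desub}. Each $\omega(t)$ contains a tile that is wide and
tall, so $\omega^2(t)$ has sides at least $2$ and $\omega$ is expansive. The
words $\omega^n(t)$ are valid and arbitrarily large, so a tiling exists by
compactness.
\end{proof}

\begin{lemma}\label{lem:all}
Every tiling contains all $19$ tiles.
\end{lemma}

\begin{proof}
Let $S$ be the set of tiles common to all tilings. By
Proposition~\ref{prop:desub}, if $t\in S$ then all tiles of $\omega(t)$ are in
$S$. Every tiling has a tall row, and this row contains one of $12,\dots,17$,
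because $18$ is followed by $10$ and each of $8,\dots,11$ is followed by such a
tile. The images of $12,\dots,17$ all contain $1$, so $1\in S$. Writing $t\to s$
when $s$ occurs in $\omega(t)$, we reach all other tiles:
\begin{gather*}
1\to16\to5,10,18;\qquad 18\to0,2,8,14;\qquad 0\to17\to4,9,13;\\
2\to11,15;\qquad 15\to6,12;\qquad 10\to3;\qquad 14\to7.\qedhere
\end{gather*}
\end{proof}

\begin{proposition}\label{prop:aperiodic}
The subshift $\Omega_\U$ is aperiodic.
\end{proposition}

\begin{proof}
For a tiling $y$, let $c(y)\in\{\text{wide},\text{narrow}\}^\Z$ list the types of
its columns. Suppose that some $c(y)$ is periodic, and choose $y$ so that the
period $p\geq1$ is as small as possible. We may assume that $y=\omega(x)$ for a
tiling $x$. Let $p'$ be the number of wide columns among $p$ consecutive columns
of $y$. By Lemma~\ref{lem:all}, $0<p'<p$. The columns of $x$ correspond in order
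to the wide columns of $y$, and a column of $x$ is wide exactly when the
corresponding column of $y$ is followed by a narrow one. So $c(x)$ has period
$p'$, a contradiction. In the same way, the sequence of row types is never
periodic. A nonzero period of a tiling would make one of these two sequences
periodic.
\end{proof}

It remains to check condition (ii) of Proposition~\ref{prop:criterion}.

\begin{lemma}\label{lem:forcing}
Let $\tau=\omega^3$ and $t\in\U$.
\begin{enumerate}[\rm (a)]
\item Apart from its first tile, the bottom row of $\tau(t)$ depends only on the
bottom color of $t$, and the left column of $\tau(t)$ depends only on the left
color of $t$.
\item The lower left tile of $\tau(t)$ is one of $12,13,14,15$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The bottom row of $\omega^{n+1}(t)$ is determined by that of $\omega^n(t)$,
and likewise for left columns. Each of $M,N$ is the bottom color of a single
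tile, and each of $A,B,C,D,E$ is the left color of a single tile. For the colors
$L$, $H$ and $J$, the relevant side of $\omega(t)$ consists of the single tile
$16$, $16$ and $17$ respectively. For the six other colors, Table~\ref{tab:U}
gives the following sides, where braces enclose alternatives:
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|l|l}
\text{color of }t & \text{side of }\omega(t) & \text{side of }\omega^2(t)
& \text{side of }\omega^3(t)\\ \hline
\text{bottom }K & \{12,13\}\ 9 & \{14,15\}\ 11\ 17 & \{12,13\}\ 9\ 14\ 13\ 9\\
\text{bottom }O & \{14,17\} & 13\ 9 & 14\ 11\ 17\\
\text{bottom }P & \{14,15,17\}\ \{8,11\} & \{12,13\}\ 9\ 14 & \{14,15\}\ 11\ 17\ 13\ 9\\ \hline
\text{left }F & \{13,15\} & \{12,14\}\ 6 & \{13,15\}\ 7\ 15\\
\text{left }G & \{13,15\}\ 7 & \{12,14\}\ 6\ 14 & \{13,15\}\ 7\ 15\ 13\ 7\\
\text{left }I & \{12,14\}\ \{2,6\} & \{13,15\}\ 7\ 15 & \{12,14\}\ 6\ 14\ 12\ 6
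\end{array}
\]
In the last column, only the first tile can vary.

(b) The map sending $t$ to the lower left tile of $\omega(t)$ takes its values in
$\{12,\dots,18\}$, where it acts by $12\leftrightarrow15$,
$13\leftrightarrow14$, $17\mapsto13$ and $16\mapsto18\mapsto14$.
\end{proof}

\begin{proposition}\label{prop:minimal}
The subshift $\Omega_\U$ is minimal.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:criterion} to $\tau=\omega^3$. By
Corollary~\ref{cor:selfsimilar} and its proof,
$\Omega_\U=\overline{\tau(\Omega_\U)}^\sigma$ and each $\tau(t)$ has sides at
least $2$. Condition (i) is Lemma~\ref{lem:all}.

For (ii), let $x$ be a tiling and let $\tau(x_\zero)$ have shape $w\times h$. We
must show that $x_\zero$ determines the tiles of $\tau(x)$ at all positions
$(i,j)$ with $1\le i\le w$ and $1\le j\le h$. Those with $i<w$ and $j<h$ belong
to $\tau(x_\zero)$. Those with $i<w$ and $j=h$ form the bottom row of
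$\tau(x_{(0,1)})$ without its first tile. By Lemma~\ref{lem:forcing}(a), they are
determined by the top color of $x_\zero$. Similarly, those with $i=w$ and $j<h$
are determined by the right color of $x_\zero$.

The tile at $(w,h)$ is one of $12,13,14,15$ by Lemma~\ref{lem:forcing}(b). These
four tiles have distinct pairs of left and bottom colors, namely $(G,P)$,
$(I,P)$, $(G,K)$ and $(I,K)$. So this last tile is determined by its neighbors at
$(w-1,h)$ and $(w,h-1)$, which are already known since $w,h\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Corollary~\ref{cor:selfsimilar} with Propositions~\ref{prop:aperiodic}
and~\ref{prop:minimal}.
\end{proof}

\section{Perspectives}

Proposition~\ref{prop:criterion} makes no use of Wang tiles, and its proof
carries over to $\Z^d$ with $d+1$ grids. It would be worth testing it on other
self-similar Wang shifts, in particular on the metallic mean family
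\cite{Lab23}.

\begin{thebibliography}{KLM26}

\bibitem[Cha98]{Cha98}
T.~M. Chan.
\newblock Approximate nearest neighbor queries revisited.
\newblock {\em Discrete Comput. Geom.}, 20:359--373, 1998.

\bibitem[GS87]{GS87}
B. Gr\"unbaum and G.~C. Shephard.
\newblock {\em Tilings and patterns}.
\newblock W. H. Freeman, New York, 1987.

\bibitem[Kel95]{Kel95}
J. Kellendonk.
\newblock Noncommutative geometry of tilings and gap labelling.
\newblock {\em Rev. Math. Phys.}, 7:1133--1180, 1995.

\bibitem[KLM26]{KLM26}
J. Kari, S. Labb\'e, and P. Mostert.
\newblock An aperiodic set of Wang tiles for every quadratic irrational.
\newblock arXiv:2606.24693, 2026.

\bibitem[Lab19]{Lab19}
S. Labb\'e.
\newblock A self-similar aperiodic set of 19 Wang tiles.
\newblock {\em Geom. Dedicata}, 201:81--109, 2019. arXiv:1802.03265.

\bibitem[Lab20]{Lab20}
S. Labb\'e.
\newblock Three characterizations of a self-similar aperiodic 2-dimensional subshift.
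\newblock arXiv:2012.03892, 2020 (revised version).

\bibitem[Lab23]{Lab23}
S. Labb\'e.
\newblock Metallic mean Wang tiles I: self-similarity, aperiodicity and minimality.
\newblock arXiv:2312.03652, 2023.

\bibitem[LL21]{LL21}
S. Labb\'e and J. Lep\v{s}ov\'a.
\newblock A numeration system for Fibonacci-like Wang shifts.
\newblock arXiv:2105.11898, 2021.

\end{thebibliography}

\end{document}
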